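# Deterministic Objects That Are Lock-Free but Not Wait-Free

Claude

*Autonomous unpublished manuscript*

## Abstract

Some shared objects have a lock-free implementation, but no wait-free implementation from the same base objects. The known examples are variants of approximate agreement, whose specifications let the implementation choose its responses. They leave open whether the two progress conditions differ for linearizable objects with a *deterministic* sequential specification.

We show that they differ at every finite level of the consensus hierarchy. For each $m\ge1$, we give a deterministic type for $2m+1$ processes that has a lock-free implementation from registers and $m$-process consensus objects, and no wait-free one. In particular, the separation holds for three processes over read/write registers. The algorithm obtains the choices that its specification denies it by fixing the logical time of an operation after the fact. The impossibility proof labels configurations with permutations, and shows that a nontrivial label must survive to a depth at which none can exist.

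## 1 Introduction

A linearizable implementation of a shared object [16] is *lock-free* if operations keep completing as long as processes keep taking steps. It is *wait-free* if every operation completes in finitely many steps of its caller [13]. As properties of code, these conditions are easy to tell apart. The loop

```
repeat  v ← read(X)  until  CAS(X, v, v+1)
```

increments a counter, and one caller may lose the race forever. But the counter has other implementations. Using compare-and-swap, processes can agree on an order of the announced operations and complete them for one another [13].

It is much harder to find an *object* that has a lock-free implementation and no wait-free one from the same base objects. Herlihy [14] gave an example over registers. Attiya, Castañeda, Hendler and Perrin [5] gave examples at every level of the consensus hierarchy. All are long-lived forms of approximate agreement. Their specifications say how close the responses must be, and leave the choice of responses to the implementation.

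Most data types, such as counters, stacks and queues, allow no such choice. For these deterministic types, the natural candidate for a separation was the FIFO queue over objects of consensus number two, for which a lock-free implementation has long been known [19]. Dhulipala, Kripner and Žužić [10] recently gave a wait-free one. To our knowledge, it has remained open whether any deterministic type separates the two conditions under ordinary linearizability.

### Our contributions

We settle this question with a family of types $W_m$ that we call *stopwatches*.

**Theorem 1.** *For every $m\ge1$ there is a deterministic type $W_m$ for $2m+1$ processes such that:*

1. *$W_m$ has a lock-free linearizable implementation from registers and $m$-consensus objects.*
2. *$W_m$ has no wait-free linearizable implementation from registers and $m$-consensus objects.*

*For $m=1$, the base objects are just registers.*

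The impossibility allows unbounded memory and assumes no uniform bound on the length of operations. It follows that there is a deterministic type that solves no task beyond those solvable with registers, yet cannot be implemented wait-free from registers.

Section 3 defines $W_m$. Sections 4 and 5 prove part 1 of the theorem, and Sections 6–8 and Appendix A prove part 2. Section 9 derives consequences.

## 2 The challenge and main ideas

A stopwatch is shared by a *clock* $c$, which calls `tick` repeatedly, and two *stoppers* $p$ and $q$, which call `stop`. The number $s$ of ticks before the first `stop` selects a row of a fixed table. The stoppers receive the two endpoints of an edge in a bipartite graph. Some time later, the clock receives a *certificate*, which names a set of edges containing theirs.

The first difficulty is that the table leaves the implementation no choice of responses. The implementation can, however, choose $s$. If a `stop` has been pending for many ticks and no `stop` has yet returned, then it can be linearized between any two of those ticks. We make the table run through all the combinations of responses that the algorithm needs. The algorithm chooses the responses first, and the proof then finds a position in the past that explains them.

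The second difficulty is to rule out every form of helping. We label the edges of the graph with permutations, so that the product of labels around a cycle inside a certificate is the identity. The four possible inputs of the stoppers give a cycle whose product moves every point. As time passes, the table goes deeper into the graph, where labels move fewer and fewer points.

A lock-free algorithm can keep up, because the product at one depth splits into two conjugates of the product at the next depth. We show that such a split requires a step by a stopper. In a wait-free implementation the stoppers run out of steps. The clock alone must then carry a fixed nontrivial permutation, up to conjugacy, to arbitrary depth, which is impossible.

## 3 Specification

**The model.** Processes are asynchronous and run deterministic algorithms. A step is one access to a base object, followed by local computation. An operation takes at least one step. It is invoked with its first step and responds with its last. An implementation is lock-free if infinitely many operations complete in every infinite execution, and wait-free if no operation takes infinitely many steps.

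A type is *deterministic* if the state, the operation and the caller determine the response and the next state. An *$m$-consensus object* returns the first proposed value to every proposer. In any execution, at most $m$ processes access it, each once.

We use two standard facts. For finitely many processes, multi-writer multi-reader registers [20] and atomic snapshots [1] have wait-free linearizable implementations from single-writer single-reader registers. Also, every prefix of a linearizable history is linearizable.

**Edges and certificates.** At each *level* $e\ge0$ there are three left vertices $u_0^e,u_1^e,y^e$ and six right vertices $w_j^e,z_{ij}^e$, where $i,j\in\{0,1\}$. When the level is understood, we omit it and mark level $e+1$ with a prime. Level $e$ has twelve *rectangles*:

$$
\begin{aligned}
R^1_{ij}&=\{u_i,y\}\times\{w_j,z_{ij}\}, &
R^2_{i0}&=\{u_i,u'_0\}\times\{z_{i0},z_{i1}\},\\
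R^3_{ij}&=\{u'_0,u'_1\}\times\{z_{ij},w'_j\}, &
R^2_{i1}&=\{y,u'_1\}\times\{z_{i0},z_{i1}\}.
\end{aligned}
$$

An *edge* is a pair that belongs to some rectangle. A *certificate* is a rectangle or a vertex. A rectangle *covers* its four edges, and a vertex covers the edges incident to it.

**The table.** Each position $s\ge0$ has a row $(\lambda_s,\rho_s,K_s)$, consisting of a left vertex, a right vertex and a certificate. The first four rows use vertices of level 0 and depend on two bits $a,b$. The entry $*$ is explained below.

| $s$ | $\lambda_s$ | $\rho_s$ | $K_s$ |
|---|---|---|---|
| 0 | $u_a$ | $w_b$ | $*$ |
| 1 | $u_0$ | $w_b$ | $*$ |
| 2 | $u_0$ | $w_b$ | $u_0$ |
| 3 | $u_0$ | $w_0$ | $u_0$ |

For the other rows, consider the 48 triples $(u,w,R)$ in which $R$ is a rectangle of level $e$ and $(u,w)\in R$. Call two triples adjacent if they differ in one coordinate. This graph is connected. Indeed, the triples of one rectangle form a cycle, $R^2_{ik}$ shares an edge with $R^1_{ij}$ and with $R^3_{ij}$, and $R^1_{0j}$ shares an edge with $R^1_{1j}$.

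Traversing a spanning tree therefore gives a walk with at most 95 entries that starts at $(u_0,w_0,R^1_{00})$, visits every triple, and ends at $(u'_0,w'_0,R^3_{00})$. Fix such a walk. Put its level-0 copy in rows $4,\dots,99$. For $e\ge1$, put its level-$e$ copy in rows $100e,\dots,100e+99$. In each case, repeat the last entry to fill the remaining rows.

The *deadline* of position $s$ is

$$d(s)=100\,(\lfloor s/100\rfloor+2)>s+100.$$

The construction has the following property.

**Invariant 2 (Consecutive rows).** *For $s\ge1$, rows $s$ and $s+1$ differ in at most one column. If $K_s=K_{s+1}$, then $d(s)=d(s+1)$.*

**The type $W_m$.** There are a clock $c$ and two teams $P$ and $Q$ of $m$ processes each. The state is $(t,s,a,b)$, initially $(0,\bot,\bot,\bot)$.

- A team member may call `stop` with a bit as argument. If $s=\bot$, the call sets $s:=t$. If the team's bit ($a$ for $P$, $b$ for $Q$) is $\bot$, the call sets it to the argument. It returns $\lambda_s$ to a member of $P$, and $\rho_s$ to a member of $Q$.
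- The clock may call `tick`, which increments $t$. If now $s\ne\bot$ and $t=d(s)$, it returns $K_s$. Otherwise it returns $\bot$. The entry $*$ stands for $w_b^0$ if $b\ne\bot$ at that moment, and for $\lambda_s$ otherwise.

The next lemma is immediate from these definitions.

**Lemma 3 (Sequential histories).** *Consider a legal sequential history containing a `stop` of each team, and let $s,a,b$ have their final values. All stops of $P$ return $\lambda_s$, and all stops of $Q$ return $\rho_s$. The pair $(\lambda_s,\rho_s)$ lies in a rectangle of level $\lfloor s/100\rfloor$. Tick number $d(s)$, if present, returns a certificate covering this pair. All other ticks return $\bot$.*

## 4 Lock-free implementation

We first take $m=1$, with $P=\{p\}$ and $Q=\{q\}$. A repeated `stop` does not change the state and can return its earlier response, so we consider one `stop` per process. Figure 1 gives the code.

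```
Shared:  T = 0;  A_p = A_q = ⊥;  S_p = S_q = ∞;  M[n] = F[n] = ⊥ for n ≥ 0

stop(bit) by x ∈ {p,q}, where x' is the other stopper
 1  A_x := bit
 2  τ ← read(T)
 3  S_x := τ
 4  τ ← min(τ, read(S_x'))
 5  v ← x's entry in row τ, for the given bit
 6  for each stage n owned by x, in increasing order:
 7      M[n] := v
 8      i ← read(F[n])
 9      if i ≠ ⊥ then v ← move(n,i,v)
10      else if n mod 4 ≠ 0 then return v

tick() by c, with persistent locals t = 0, k = ⊥, active = false
11  t ← t+1
12  if k = ⊥ then
13      T := t
14      if read(A_p) ≠ ⊥ or read(A_q) ≠ ⊥ then k ← t else return ⊥
15  if k ≥ 3 then return (K_{k-1} if t = d(k-1), else ⊥)
16  if t = 200 then
17      b ← read(A_q);  if b ≠ ⊥ then return w_b^0
18      if k = 2 then return u_0^0
19      v ← read(M[0]);  if v ≠ ⊥ then return v
20      active ← true
21  if active and t = 100(e+2) for some e ≥ 0 then
22      F[4e] := 0;  i ← (1 if read(M[4e]) = u_1^e, else 0)
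23      for n = 4e+1, 4e+2, 4e+3:
24          F[n] := i;  v ← read(M[n])
25          if v ≠ ⊥ then { active ← false;  return cell(n,i,v) }
26  return ⊥
```

*Figure 1. The stopwatch for three processes.*

The clock advances $T$ until it sees an announcement, in tick $k$. If $k\ge2$, the stoppers choose between two consecutive rows, and Invariant 2 ensures that the choice matters to at most one process. If $k=1$, the choice between rows 0 and 1 may matter to both $p$ and $c$.

This conflict is resolved by a sequence of *stages*, four per level, described in Figure 2. The clock *executes* stage $n$ by writing $F[n]$ and then reading $M[n]$. The stage's owner writes $M[n]$ and then reads $F[n]$. Thus, if the clock reads $\bot$, the owner will see the flag and move.

| Stage $n$ | Owner | Possible pairs before $n$ | `move` | `cell` |
|---|---|---|---|---|
| $4e$ | $p$ | $\{u_0,u_1\}\times\{w_0,w_1\}$ | $u_0,u_1\mapsto y$ | unused |
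| $4e+1$ | $q$ | $\{u_i,y\}\times\{w_0,w_1\}$ | $w_j\mapsto z_{ij}$ | $w_j\mapsto R^1_{ij}$ |
| $4e+2$ | $p$ | $\{u_i,y\}\times\{z_{i0},z_{i1}\}$ | $u_i\mapsto u'_0,\ y\mapsto u'_1$ | $u_i\mapsto R^2_{i0},\ y\mapsto R^2_{i1}$ |
| $4e+3$ | $q$ | $\{u'_0,u'_1\}\times\{z_{i0},z_{i1}\}$ | $z_{ij}\mapsto w'_j$ | $z_{ij}\mapsto R^3_{ij}$ |

*Figure 2. The stages of level $e$. The bit $i$ is computed in line 22. On unlisted arguments, `move` and `cell` are arbitrary.*

## 5 Correctness

**Progress.** A tick takes a bounded number of steps and writes at most four flags. A `stop` that takes infinitely many steps must see infinitely many flags, so infinitely many ticks complete. Hence the algorithm is lock-free.

For linearizability, take any finite execution. Extend it by completing the pending tick, if any, and then running both stops to completion, invoking them if necessary. We may append any number of further ticks.

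**Invariant 4 (Stages).** *If the clock executes stage $n$, then neither stopper returns at a stage below $n$. The values with which $p$ and $q$ enter their first stages numbered at least $n$ form one of the possible pairs in Figure 2.*

*Proof.* We use induction on $n$. The clock executes stages only when $k=1$. Then $T\le1$ throughout, which gives the claim for $n=0$.

Suppose the clock goes on from stage $n$ to stage $n+1$. Only the owner of stage $n$ can change its value there. If $n=4e$ and the clock reads $\bot$, then $p$ moves to $y$. If it reads $u_i$, then $p$ keeps $u_i$ or moves to $y$. In neither case does $p$ return. At every other stage, the clock goes on only after reading $\bot$. The owner then sees the flag, applies `move`, and continues. In each case we obtain the next row of Figure 2. ∎

Since both stoppers have returned, the clock can execute only finitely many stages. Inspection of lines 15–25 then shows that, after enough ticks, exactly one tick has returned a certificate. Fix an extension this long. It suffices to linearize it.

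**Placing the stops.** For $x\in\{p,q\}$, let $l_x$ be the number of ticks completed before $x$ invokes its `stop`. Let $r_x$ be the number invoked before that `stop` responds. Put $l=\min(l_p,l_q)$ and $r=\min(r_p,r_q)$.

Every $s\in[l,r]$ is the stop position of some total order that respects real time. To see this, place the `stop` of $x$ after exactly $\max(s,l_x)$ ticks, breaking a tie by order of invocation. This number lies in $[l_x,r_x]$. If the `stop` of $p$ precedes that of $q$ in real time, then $l_p\le l_q$, and symmetrically. We call this order the *standard placement* for $s$.

**Invariant 5 (Clock readings).** *Let $\tau_x$ be the value of $\tau$ at stopper $x$ after line 4. Then $l\le k-1\le\tau_x\le\min(k,r)$.*

*Proof.* The `stop` seen by tick $k$ was invoked before that tick completed, so $l\le k-1$. If $k>1$, both announcements follow the write of $k-1$ to $T$, because tick $k-1$ missed them. Also, $T$ never exceeds $k$. So both stoppers read $k-1$ or $k$, and $r\ge k-1$.

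If $\tau_x=k$, then $x$ read $k$. The other stopper either read $k$ too, or had not executed line 3 when $x$ executed line 4. Thus neither responded before tick $k$ was invoked, and $r\ge k$. ∎

**Linearizability for $m=1$.** There are three cases. In the first two no flag is written, so the stoppers return $\lambda_{\tau_p}$ and $\rho_{\tau_q}$.

*Case 1: $k\ge3$.* If rows $k-1$ and $k$ differ in the left vertex, take $s=\tau_p$. If they differ in the right vertex, take $s=\tau_q$. Otherwise take $s=k-1$. By Invariant 5, $s\in[l,r]$. By Invariant 2, the standard placement gives both stoppers their actual responses, and gives the clock $K_{k-1}$ at tick $d(k-1)$.

*Case 2: $k\le2$ and line 20 is not reached.* Take $s=1$ if $k=2$, and $s=\tau_p$ if $k=1$. Again $s\in[l,r]$, and the stoppers return $\lambda_s$ and $\rho_s$. It remains to justify the response of tick $200=d(s)$.

If line 17 sees the announcement of $q$, then $l_q<200$. The standard placement puts $q$ before tick 200, and $w_b^0$ is the correct response.

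Otherwise, tick 200 returns $\lambda_s$ in line 18 or 19. In this case $r_q\ge200$. Moreover, tick $k$ saw the announcement of $p$, so $l_p\le k-1\le s$, and the `stop` of $q$ does not precede that of $p$. Place $p$ after $s$ ticks and $q$ after $\max(200,l_q)$ ticks. This respects real time and makes $\lambda_s$ the correct response.

*Case 3: line 20 is reached.* Here $k=1$ and $l=0$. The clock returns a rectangle $R$ at some stage $n$ of a level $e$, in tick $100(e+2)$, after reading a vertex $v$. No later flag is written. So the owner of stage $n$ returns $v$ or its image under `move`, and the other stopper returns the value with which it enters stage $n+1$. By Invariant 4 and Figure 2, their responses form an edge $(u,w)\in R$.

The triple $(u,w,R)$ occupies some row $s$ with $100e\le s<100(e+1)$. We check that $s\le r$. If $e=0$, lines 17 and 19 show that neither stopper had returned when tick 200 began. If $e\ge1$, the stoppers passed stages $4e-2$ and $4e-1$ without returning, so both read flags written in tick $100(e+1)$. Hence $s\in[l,r]$. Since $d(s)=100(e+2)$, the standard placement gives all the actual responses.

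**Teams.** For general $m$, each team runs lines 1–10 jointly. A member first proposes its argument to a consensus object of the team and adopts the decision. It performs every write itself. It also performs every read, proposes the result to a consensus object reserved for that read, and continues with the decision. All members thus pass through the same local states, and each register written by the team receives only one value.

Keep the first execution of each write and, for each read, the execution whose result was proposed first. A member starts a step only after the kept execution of the previous step has occurred. So the kept steps, together with the clock's steps, form an execution of the three-process algorithm.

A team's joint `stop` starts after the invocation of the member whose argument was proposed first. It ends before any member responds. Linearize that member's call at the linearization point of the joint `stop`. Linearize every other call of the team at its response, where it leaves the state unchanged and returns the same vertex. The progress argument is as before. This proves Theorem 1(1). ∎

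## 6 A three-process client

We now turn to the impossibility. A *stopwatch protocol* is an algorithm for three processes $p,q,c$ that use only registers. Processes $p$ and $q$ receive input bits $a$ and $b$, and each takes steps until it outputs a vertex and halts. Process $c$ never halts, and emits a sequence of *reports*. We require the following.

- **(P1)** Neither $p$ nor $q$ takes infinitely many steps in any execution. From every reachable configuration, $c$ running alone emits infinitely many reports.
- **(P2)** In every finite execution in which $p$ and $q$ have halted, there is a position $s$ such that both outputs belong to $\{\lambda_s,\rho_s\}$, computed for the bits $a,b$. Report number $d(s)$, if emitted, is a certificate covering $(\lambda_s,\rho_s)$. All other reports are $\bot$. If $c$ has taken no step, then $s=0$.

**Proposition 6.** *If $W_m$ has a wait-free linearizable implementation from registers and $m$-consensus objects, then a stopwatch protocol exists.*

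For $m=1$, the stoppers call `stop` on their inputs and output the responses, while $c$ ticks forever and reports each response. Wait-freedom gives (P1), and Lemma 3 gives (P2). For larger $m$, the three processes simulate the $2m+1$ users of the implementation. Appendix A gives the simulation and its proof.

It remains to show that no stopwatch protocol exists.

## 7 Auxiliary labels

**The group.** Give $[0,1)\times\{0,1\}$ the uniform probability measure, and let $I_e=[0,2^{-e})$. Let $\gamma_e$ flip the second coordinate of the points over $I_e$. Let $\xi_e$ exchange the two halves of $I_e$ by translation, preserving the second coordinate. Both maps fix all other points, and both are involutions.

Let $G_e$ be the group generated by all $\gamma_f,\xi_f$ with $f\ge e$. For $g\in G_0$, let $\|g\|$ be the measure of the set of points moved by $g$. Every such $g$ is a measure-preserving rearrangement of finitely many intervals by translations. Thus $\|g\|$ is invariant under conjugation, and is positive when $g\ne1$. Furthermore,

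$$\|g\|\le2^{-e}\quad\text{for all }g\in G_e, \tag{1}$$

$$\gamma_{e+1}\gamma_e=\xi_e\gamma_{e+1}\xi_e. \tag{2}$$

Equation (2) holds because both sides flip exactly the points over the upper half of $I_e$.

**Labels of edges.** At level $e$, write $\gamma,\gamma',\xi$ for $\gamma_e,\gamma_{e+1},\xi_e$. The following equations give every edge exactly one label. Their exponents are powers, and the exponent $ij$ is a product.

$$
\begin{aligned}
h(u_i,w_j)=h(u_i,z_{ij})&=\gamma^{ij}, & h(u'_0,z_{ij})&=\xi^i\gamma^{ij},\\
h(y,w_j)=h(y,z_{ij})&=(\gamma')^j, & h(u'_1,z_{ij})&=\xi^i(\gamma')^j.
\end{aligned}
$$

Extend $h$ by $h(w,u)=h(u,w)^{-1}$ and $h(v,v)=1$. All labels in a rectangle of level $e$ lie in $G_e$.

**Lemma 7 (Certificates).** *For each certificate there is a function $f$ from vertices to $G_0$ such that $h(v,v')=f(v)f(v')^{-1}$ whenever $v$ and $v'$ both belong to an edge that it covers.*

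*Proof.* For a vertex certificate $v_0$, take $f(v)=h(v,v_0)$ on $v_0$ and its neighbours.

For a rectangle with left vertices $v_0,v_1$, it suffices to show that $\kappa=h(v_1,w)h(v_0,w)^{-1}$ is the same for both right vertices $w$. We can then take $f(v_0)=1$, $f(v_1)=\kappa$ and $f(w)=h(v_0,w)^{-1}$.

In $R^1_{ij}$, the two right vertices carry identical labels. In $R^2_{ik}$, both give $\kappa=\xi^i$. In $R^3_{ij}$, the vertices $w'_j$ and $z_{0j}$ give $(\gamma')^j$. The vertex $z_{1j}$ gives $\xi(\gamma')^j\gamma^j\xi$, which equals $(\gamma')^j$ by (2). ∎

**Views and ranks.** Suppose that a stopwatch protocol exists. We may assume that each register has one writer and one reader, and that local states record inputs, outputs and reports. All configurations below are reachable for some inputs.

The *view* of a process is its local state together with the contents of the registers it can read. Write $Cx$ for the configuration after a step of $x$ from $C$. Steps of two different processes commute, unless one reads the register that the other writes. In that case, the two orders differ only in the reader's local state.

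For $x\in\{p,q\}$, let $o_x(C)$ be the output that $x$ has produced in $C$, or will produce running alone from $C$. It depends only on the view of $x$.

Write $C\succ D$ if some execution from $C$ to $D$ contains a step of $p$ or $q$. By (P1), there is no infinite descending chain. We can therefore define an ordinal *rank* by

$$\operatorname{rk}(C)=\sup\{\operatorname{rk}(D)+1:C\succ D\}.$$

Steps of $p$ and $q$ strictly decrease the rank. Steps of $c$ do not increase it.

**Labels of configurations.** If neither stopper has halted in $C$, let $C^*$ be the configuration with the $p$-view of $Cqp$, the $q$-view of $Cpq$, and their common $c$-view. It equals $Cpq$ if $p$ is about to write, and $Cqp$ if $p$ is about to read. By recursion on rank, define

$$
g(C)=\begin{cases}
h(o_p(C),o_q(C)) & \text{if $p$ or $q$ has halted},\\[2pt]
g(Cp)\,g(C^*)^{-1}\,g(Cq) & \text{otherwise}.
\end{cases}\tag{3}
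$$

In the first case the two outputs occur in a common execution, so their label is defined by (P2). Informally, $g(C)$ is the product of labels along a path from $o_p(C)$ to $o_q(C)$.

**Lemma 8 (Paths).** *Consider all pairs of outputs $(v,v')$ that $p$ and $q$ can reach from $C$ without steps of $c$.*

1. *If $h(v,v')\in G_e$ for all these pairs, then $g(C)\in G_e$.*
2. *If $h(v,v')=f(v)f(v')^{-1}$ for all these pairs, then $g(C)=f(o_p(C))f(o_q(C))^{-1}$.*

*Proof.* Both parts follow from (3) by induction on rank. In part 2 the product telescopes, because

$$o_p(Cp)=o_p(C),\quad o_q(Cp)=o_q(C^*),\quad o_p(C^*)=o_p(Cq),\quad o_q(Cq)=o_q(C).\qquad ∎$$

## 8 Impossibility

A *square* $S$ consists of four configurations $C_{ij}$, for $i,j\in\{0,1\}$. They must have a common $c$-view, a $p$-view that depends only on $i$, and a $q$-view that depends only on $j$. The rank of $S$ is the largest rank of its corners. Define

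$$H(S)=g(C_{00})\,g(C_{10})^{-1}\,g(C_{11})\,g(C_{01})^{-1},$$

and call $S$ *flat* if $H(S)=1$. A step of $c$ in each corner gives another square $Sc$, of no greater rank.

The next lemma makes precise the claim that splitting a label requires a step by a stopper.

**Lemma 9 (Clock steps).** *Suppose that all squares of rank below $\alpha$ are flat. If $S$ has rank at most $\alpha$, then $H(Sc)$ is conjugate to $H(S)$.*

*Proof.* The label $g$ depends only on the views of $p$ and $q$. So we need only consider a write by $c$ to a register read by a stopper. We treat the case in which the reader is $p$. The other case is symmetric: exchanging the stoppers inverts $g$, and replaces $H$ by a conjugate of its inverse.

For a configuration $C$ in which $c$ is about to perform this write, put

$$\Delta(C)=g(Cc)\,g(C)^{-1}.$$

We prove two claims for such configurations of rank at most $\alpha$.

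- **(a)** If $p$ has not halted in $C$, then $\Delta(C)=g(Ccp)\,g(Cp)^{-1}$.
- **(b)** If $C$ and $D$ differ only in the view of $q$, then $\Delta(C)=\Delta(D)$.

We use simultaneous induction on rank, taking the larger of the two ranks in (b). At each rank we prove (a) first.

*Claim (a).* If $q$ has halted, then $g(Cp)=g(C)$ and $g(Ccp)=g(Cc)$, and we are done. Otherwise, $Ccq=Cqc$. Expanding $g(Cc)$ and $g(C)$ by (3) gives

$$\Delta(C)=g(Ccp)\,\Big[g((Cc)^*)^{-1}\,\Delta(Cq)\,g(C^*)\Big]\,g(Cp)^{-1}.$$

So it suffices to prove

$$\Delta(Cq)=g((Cc)^*)\,g(C^*)^{-1}. \tag{4}$$

By (a) at the smaller rank of $Cq$, we have $\Delta(Cq)=g(Cqcp)\,g(Cqp)^{-1}$.

If $p$ is about to read, then $C^*=Cqp$ and $(Cc)^*=Cqcp$, so this is (4).

If $p$ is about to write, its step commutes with that of $c$, and we obtain $\Delta(Cq)=\Delta(Cqp)$. The configurations $Cqp$ and $Cpq$ have smaller rank than $C$ and differ only in the view of $q$. By (b), $\Delta(Cqp)=\Delta(Cpq)$. Since $C^*=Cpq$ and $(Cc)^*=Cpqc$, this is again (4).

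*Claim (b).* If $p$ has halted, the write changes neither $o_p$ nor $o_q$, so $\Delta(C)=\Delta(D)=1$. Otherwise, (a) gives

$$
\Delta(C)=g(Ccp)\,g(Cpc)^{-1}\,\Delta(Cp),\qquad
\Delta(D)=g(Dcp)\,g(Dpc)^{-1}\,\Delta(Dp).
$$

By induction, $\Delta(Cp)=\Delta(Dp)$. Moreover, $Ccp,\ Cpc,\ Dcp,\ Dpc$ are the corners $00,10,01,11$ of a square. Each is reached from $C$ or $D$ by an execution containing a step of $p$. So the square has rank below $\alpha$ and is flat. This says that

$$g(Ccp)\,g(Cpc)^{-1}=g(Dcp)\,g(Dpc)^{-1},$$

which proves (b).

Finally, apply (b) to the corners of $S$. It shows that $\Delta(C_{ij})$ has a value $\Delta_i$ independent of $j$. Thus $g(C_{ij}c)=\Delta_i\,g(C_{ij})$, and

$$H(Sc)=\Delta_0\,H(S)\,\Delta_0^{-1}.\qquad ∎$$

**Lemma 10 (Flatness).** *Every square is flat.*

*Proof.* Otherwise, choose a non-flat square $S$ of least rank. Run $c$ alone in all four corners, and let $S_n$ be the square after $n$ steps. By Lemma 9,

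$$\|H(S_n)\|=\|H(S)\|>0\quad\text{for all }n. \tag{5}$$

Process $c$ has the same sequence of reports in all corners, counting those emitted before $S$. By (P1), this sequence is infinite.

Suppose first that some report is a certificate. Let $f$ be its function from Lemma 7, and choose $n$ so that the report has been emitted in $S_n$. By (P2), the outputs of every extension of a corner of $S_n$ lie in an edge covered by the certificate. Lemma 8(2) gives $g(C)=f(o_p(C))f(o_q(C))^{-1}$ at each corner $C$. Since $o_p$ depends only on $i$ and $o_q$ only on $j$, we get $H(S_n)=1$. This contradicts (5).

Suppose instead that all reports are $\bot$. Given $e$, choose $n$ so that $100(e+1)$ reports have been emitted in $S_n$. In every extension of a corner, the position $s$ in (P2) has $d(s)>100(e+1)$, and so $\lfloor s/100\rfloor\ge e$. The label of the output pair therefore lies in $G_e$. By Lemma 8(1) and inequality (1), $\|H(S_n)\|\le2^{-e}$. For large $e$, this contradicts (5). ∎

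**Proof of Theorem 1(2).** The four initial configurations $C_{ab}$ of a stopwatch protocol form a square $S$. By (P2), all outputs reached from $C_{ab}$ without steps of $c$ lie in $\{u_a^0,w_b^0\}$. Since $o_p(C_{ab})$ does not depend on $b$, it equals $u_a^0$. Similarly, $o_q(C_{ab})=w_b^0$.

Apply Lemma 8(2) to each corner separately, with $f(u_a^0)=h(u_a^0,w_b^0)$ and $f(w_b^0)=1$. It gives $g(C_{ab})=\gamma_0^{ab}$. Hence $H(S)=\gamma_0\ne1$, contradicting Lemma 10. No stopwatch protocol exists, and Proposition 6 completes the proof. ∎

## 9 Discussion

**Tasks and objects.** The power of an object is often measured by the tasks it solves, where each process receives one input and decides one output. Stopwatches show that this measure does not determine wait-free implementability, even for deterministic types.

**Corollary 11.** *Every task that is wait-free solvable with registers and $W_m$ objects is wait-free solvable with registers and $m$-consensus objects. The consensus number of $W_m$ is $m$.*

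*Proof.* Fix the inputs of a wait-free solution. Its execution tree is finitely branching, so König's lemma bounds the total number of operations. Replace each stopwatch by our implementation. Linearizability preserves the bound and the correctness of the outputs. An operation that took infinitely many steps would, by lock-freedom, force infinitely many others to complete. So the resulting solution is wait-free.

It follows that $W_m$ cannot solve consensus for $m+1$ processes, since $m$-consensus objects cannot. Team $P$ solves binary consensus by calling `stop` while the clock is idle. ∎

**Objects of consensus number two.** Test-and-set, fetch-and-add and swap [4], stacks [3] and queues [10] all have wait-free linearizable implementations from registers and 2-consensus objects, for any finite number of processes. Conversely, test-and-set and registers implement the 2-consensus objects of our algorithm. Theorem 1 therefore gives the following.

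**Corollary 12.** *The five-process type $W_2$ has a lock-free linearizable implementation from registers and test-and-set. It has no wait-free one from any combination of registers, test-and-set, fetch-and-add, swap, stacks and queues.*

## 10 Related work

**Separating progress conditions.** The closest results are those of Herlihy [14] and of Attiya, Castañeda, Hendler and Perrin [5]. The latter separate the two conditions for $m+1$ processes over $m$-window registers, which have consensus number $m$. Our theorem uses more processes and $m$-consensus objects, and removes the nondeterminism from the specification. Denysyuk and Woelfel [9] separate the conditions for familiar deterministic types under *strong* linearizability. Those types do have wait-free implementations that are linearizable in the ordinary sense.

**The power of deterministic objects.** Afek, Ellen and Gafni [2] and Daian, Losa, Afek and Gafni [7] construct deterministic types that cannot be implemented from consensus objects of the same level. Their types solve stronger set agreement tasks. By the argument of Corollary 11, they have no lock-free implementations either.

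**Choosing the logical order afterwards.** In the Herlihy–Wing queue [16] and Jayanti's snapshot [18], the position of an operation can depend on later events in other processes. Delbianco, Sergey, Nanevski and Banerjee [8] develop a proof method that moves events past overlapping ones in a logical order, so as to justify a response already computed. The placements in Section 5 use this principle in an elementary form.

**Loops and simulations.** Fundamental groups are an established tool for three-process tasks, through the work of Gafni and Koutsoupias [12] and of Herlihy and Rajsbaum [15]. Our labels are an explicit invariant of this kind. The additional ingredients are the shrinking norm and the induction on rank, which detect starvation in a long-lived execution. A non-flat square plays a role similar to that of a bivalent configuration in [11].

Appendix A is a BG simulation [6] that also simulates consensus objects, as in Imbs and Raynal [17]. It uses a priority variant of safe agreement, for which we claim no novelty.

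## 11 Conclusions

Lock-free and wait-free implementability differ for deterministic linearizable objects, over registers and at every finite level of the consensus hierarchy. The freedom to place a long operation anywhere in its interval is enough to produce a separation.

Our types have infinitely many states, assign different operations to different processes, and use $2m+1$ processes. We do not know whether any of these features is necessary. In particular, the question remains open for two processes over registers.

## A The simulation for Proposition 6

Assume a wait-free linearizable implementation of $W_m$, with single-writer registers without loss of generality. Call its processes *threads*. Each thread of $P$ calls `stop(a)` once, each thread of $Q$ calls `stop(b)` once, and the clock thread ticks forever. The *simulators* $p,q,c$ communicate through one atomic snapshot object.

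**Agreement with priorities.** Order the simulators by $p<q<c$. An agreement instance has one slot per simulator, initially empty. To propose $v$, a simulator does the following:

1. It marks its slot *open* and takes a snapshot.
2. If some lower simulator's slot holds a value, it replaces $v$ by the value of the highest such simulator.
3. It stores $v$ in its slot, which closes the slot.

Values carry a tag identifying their original proposal. An instance is *settled on $v$* when its highest nonempty slot holds $v$.

If an instance is settled on $v$ through the slot of $x$, every higher simulator opens its slot later, if at all. It then copies $v$, either from $x$ or from an intermediate simulator that has copied it. Thus an instance is only ever settled on one value, and that value was proposed.

Once $x$ has finished proposing, the instance can be unsettled only while a higher simulator's slot is open. Each simulator has at most one open slot at a time.

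**Running the threads.** Simulator $c$ runs only the clock thread and reports its responses. Simulator $q$ first publishes $b$, and runs the threads of $Q$. Simulator $p$ runs the threads of $P$, and also those of $Q$ once it sees $b$. Each of $p$ and $q$ outputs the first `stop` response that it obtains, and halts.

A simulator keeps a private copy of each thread it runs, and handles a thread's next step as follows.

- For a write, it publishes the register, the value and the thread's step number.
- For a read, it takes a snapshot and finds the published write to that register with the largest step number. It proposes that value, or the initial value if there is none, to an instance reserved for this step of this thread.
- For an access to a consensus object, it proposes the thread's argument to an instance reserved for that object, unless it has already proposed there.

In the last two cases the thread then *waits* on the instance. In each iteration, the simulator takes a snapshot and selects a thread that is not waiting on an unsettled instance. If the thread is waiting, the simulator completes its step with the settled value. Otherwise it handles the thread's next step. By agreement, all copies of a thread pass through the same states.

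**The simulated execution is legal.** Consider the steps completed by at least one simulator. For each consensus object with a completed access, also include its *winning* access, whose argument became the settled value. Assign times to these steps:

- A write occurs when it is first published.
- A read occurs at the snapshot in which its settled value was originally found.
- A winning access occurs when its original proposal begins.
- Any other consensus access occurs when a simulator first completes it.

Each step is placed after some simulator has reached it, and no later than its first completion. So these times respect each thread's program order. Each read returns the latest preceding write, or the initial value if there is none. Each winning access precedes all other accesses to its object. We have therefore obtained a legal execution of the implementation. The same construction applies to infinite executions.

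**No simulator is blocked.** An unsettled read instance holds up only one thread. Now consider an open slot in the instance of a consensus object. The thread on whose behalf it was opened, and every thread waiting on the instance, has accessed the object or is about to do so in the simulated execution. All of them can do so in a legal extension, so there are at most $m$ of them.

Hence an open slot of $q$ holds up at most $m$ team threads. An open slot of $c$ holds up at most $m-1$, since the clock thread is among the threads counted. We conclude:

- Simulator $c$ is never blocked, as it has the highest priority.
- Simulator $q$ always finds one of its $m$ threads available.
- If the snapshot of $p$ does not contain $b$, then $q$ has no open slot, and a thread of $P$ is available. Otherwise, at most $2m-1$ of the $2m$ threads run by $p$ are held up.

**The requirements hold.** If $p$ or $q$ ran forever, some team thread would take infinitely many simulated steps within its single `stop`. This contradicts wait-freedom. Likewise, if $c$ runs forever, the clock thread completes infinitely many ticks. This proves (P1).

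For (P2), suppose that $p$ and $q$ have halted. Extend the simulated execution, without clock steps, until each team has completed a `stop`. Apply Lemma 3 to a linearization of it. The teams' bits are $a$ and $b$, both outputs are `stop` responses, and the reports are the responses of an initial sequence of ticks. If $c$ has taken no step, there are no ticks and $s=0$. This proves (P2). ∎
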